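\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\HH}{\mathbb{H}}

\begin{document}

\title[Higher order Hardy-Sobolev-Maz'ya inequalities]{A short proof of the higher order Hardy-Sobolev-Maz'ya inequalities on half spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By taking the Euclidean Fourier transform parallel to the boundary, we reduce the higher order Hardy-Sobolev-Maz'ya inequalities of Lu and Yang to an estimate on the half line, which follows from an integration by parts and the Cauchy-Schwarz inequality. All orders and all exponents, the critical one included, are treated at once, and no kernel estimates or harmonic analysis on hyperbolic space are needed. We also recover the corresponding Poincar\'e-Sobolev inequalities for the GJMS operators. Finally, the same argument gives Maz'ya's first order inequality.
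\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq3$ and $\R^n_+=\{x\in\R^n: x_1>0\}$. Maz'ya (\cite{maz}, Section 2.1.6) found that the sharp Hardy inequality on $\R^n_+$ leaves room for a Sobolev term: if $2<p\leq\frac{2n}{n-2}$ and $\gamma=\frac{(n-2)p}{2}-n$, then
\begin{equation}\label{1.1}
\int_{\R^n_+}|\nabla u|^2dx-\frac14\int_{\R^n_+}\frac{u^2}{x_1^2}dx\geq C\left(\int_{\R^n_+}x_1^{\gamma}|u|^pdx\right)^{\frac2p},\quad u\in C_0^\infty(\R^n_+).
\end{equation}
Benguria, Frank and Loss \cite{bfl} determined the best constant for $n=3$, $p=6$. Mancini and Sandeep \cite{ms} studied \eqref{1.1} as an inequality on hyperbolic space, and Frank and Loss \cite{fl} extended its critical case to general domains.

Lu and Yang \cite{ly} proved the analogue of \eqref{1.1} for derivatives of higher order. Our aim is to give a short Euclidean proof of their theorem. We first fix the notation needed for its various forms. Let $\B^n$ be the Poincar\'e ball, with volume element $dV$ and Laplace-Beltrami operator $\Delta_{\HH}$ (see Section 2), and put
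\[
L=-\Delta_{\HH}-\frac{(n-1)^2}{4},\qquad a_0=1,\qquad a_k=\prod_{i=1}^k\frac{(2i-1)^2}{4}.
\]
The conformal Laplacian is $P_1=L+\frac14$. The GJMS operator $P_k$ (see \cite{gjms}) and the operator $Q_k$ introduced in \cite{ly} are
\begin{equation}\label{1.2}
P_k=\prod_{i=1}^k\big(P_1+i(i-1)\big),\qquad Q_k=L\prod_{i=2}^k\big(P_1+i(i-1)\big).
\end{equation}
Theorems \ref{th1}, \ref{th3} and \ref{th4} below are those of Lu and Yang, numbered as in the March 2017 preprint of \cite{ly}.

\begin{theorem}\label{th1}
If $2\leq k<\frac n2$ and $2<p\leq\frac{2n}{n-2k}$, then, with $C=C(n,k,p)>0$,
\begin{equation}\label{1.3}
\int_{\B^n}(Q_kv)v\,dV\geq C\left(\int_{\B^n}|v|^pdV\right)^{\frac2p},\quad v\in C_0^\infty(\B^n).
\end{equation}
\end{theorem}

The proof in \cite{ly} estimates the Green's function of each factor of $Q_k$ by means of heat kernels and Legendre functions, bounds the convolution of these Green's functions, and applies a Hardy-Littlewood-Sobolev inequality on $\B^n$. Subcritical exponents are then reached through the Helgason-Fourier transform and \eqref{1.1}. We replace these steps by the following inequality for the form
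\[
h_k(f)=\int_0^\infty|f^{(k)}|^2dt-a_k\int_0^\infty\frac{|f|^2}{t^{2k}}dt .
\]

\begin{theorem}\label{th2}
Suppose that $k\geq2$, $2\leq p<\infty$, $\gamma\leq0$ and
\[
s:=k-\frac12+\frac{\gamma+1}{p}>0.
\]
Then, with $C=C(k,p,\gamma)>0$,
\begin{equation}\label{1.4}
h_k(f)+\int_0^\infty\left(\mu^{2k-2}|f'|^2+\mu^{2k}|f|^2\right)dt\geq C\mu^{2s}\left(\int_0^\infty t^\gamma|f|^pdt\right)^{\frac2p}
\end{equation}
for all $\mu>0$ and all complex-valued $f\in C_0^\infty(0,\infty)$.
\end{theorem}

In the application, $\mu$ is the size of the frequency parallel to the boundary, and $s$ turns out to be exactly the number of derivatives in the Sobolev embedding $\dot H^s(\R^{n-1})\subset L^p(\R^{n-1})$. This classical embedding, which involves neither a boundary nor a Hardy term, is the only result we quote beyond the Plancherel formula and Minkowski's inequality. Together with Theorem \ref{th2} it yields Theorem \ref{th1} and the following Poincar\'e-Sobolev inequality.

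\begin{theorem}\label{th3}
If $2\leq k<\frac n2$ and $2<p\leq\frac{2n}{n-2k}$, then, with $C=C(n,k,p)>0$,
\begin{equation}\label{1.5}
\int_{\B^n}(P_kv)v\,dV-a_k\int_{\B^n}v^2dV\geq C\left(\int_{\B^n}|v|^pdV\right)^{\frac2p},\quad v\in C_0^\infty(\B^n).
\end{equation}
\end{theorem}

The Euclidean form of \eqref{1.5} is the higher order Hardy-Sobolev-Maz'ya inequality. It is deduced last in \cite{ly}, whereas we prove it first.

\begin{theorem}\label{th4}
If $2\leq k<\frac n2$, $2<p\leq\frac{2n}{n-2k}$ and $\gamma=\frac{(n-2k)p}{2}-n$, then, with $C=C(n,k,p)>0$, every $u\in C_0^\infty(\R^n_+)$ satisfies
\begin{equation}\label{1.6}
\int_{\R^n_+}|\nabla^ku|^2dx-a_k\int_{\R^n_+}\frac{u^2}{x_1^{2k}}dx\geq C\left(\int_{\R^n_+}x_1^\gamma|u|^pdx\right)^{\frac2p},
\end{equation}
and every $u\in C_0^\infty(\B^n)$ satisfies
\begin{equation}\label{1.7}
\int_{\B^n}|\nabla^ku|^2dx-4^ka_k\int_{\B^n}\frac{u^2\,dx}{(1-|x|^2)^{2k}}\geq C\left(\int_{\B^n}(1-|x|^2)^\gamma|u|^pdx\right)^{\frac2p}.
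\end{equation}
\end{theorem}

The later treatments known to us also rest on harmonic analysis on symmetric spaces. Fractional orders are obtained in \cite{ly3} from Helgason-Fourier analysis and special functions. Related inequalities on other symmetric spaces are derived in \cite{bp} from the kernel bounds of Anker and Ji, and in \cite{fly} from kernel bounds and the Kunze-Stein phenomenon. Kernel methods also give information on the best value of $C$ and on extremal functions (see \cite{ly,ly2,lt}), questions which we do not consider.

Several of our ingredients have precedents. The work closest in spirit is that of Frank and Loss \cite{fl}, who derive the first order inequality from a pointwise estimate in one variable; they pass to higher dimensions by the Gagliardo-Nirenberg argument. The inequality $h_k\geq0$ is the classical Hardy-Rellich-Birman inequality (see \cite{ow}), and the ground state substitution used to extract a remainder from it is standard (see \cite{maz,fl}). For $k=1$ and $k=2$, weighted spectral estimates for $h_k$, closely related to \eqref{1.4}, are due to Ekholm and Frank \cite{ef} and to Ekholm and Enblom \cite{ee}. Combining a Sobolev embedding in one group of variables with Minkowski's inequality is a familiar device, used for instance for Strichartz estimates on product spaces \cite{tv}. Our contribution is the observation that these simple tools give the whole theorem.

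The paper is arranged as follows. Section 2 contains the preliminaries. Theorem \ref{th2} is proved in Section 3 and inequality \eqref{1.6} in Section 4; hyperbolic space plays no role in these two sections. In Section 5 a change of variables gives \eqref{1.7} and Theorems \ref{th1} and \ref{th3}. The last section treats the case $k=1$.

\section{Notations and preliminaries}

Functions of $x$ are real-valued, and $A\lesssim B$ means that $A\leq CB$ with $C$ depending only on $n,k,p,\gamma$. As usual, $\nabla^k=\Delta^{k/2}$ for even $k$ and $\nabla^k=\nabla\Delta^{(k-1)/2}$ for odd $k$, so that $\int|\nabla^ku|^2dx=\int u(-\Delta)^ku\,dx$ for test functions $u$.

\subsection{The half space model and the ball model}
These two isometric models of hyperbolic space carry the metric $\phi^{-2}|dx|^2$, where
\[
\phi=x_1\ \text{ on }\R^n_+,\qquad \phi=\frac{1-|x|^2}{2}\ \text{ on }\B^n .
\]
Put $\kappa=0$ in the first case and $\kappa=1$ in the second, and let $X=\nabla\phi\cdot\nabla$. In both models
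\begin{equation}\label{2.1}
\partial_i\partial_j\phi=-\kappa\delta_{ij},\qquad|\nabla\phi|^2=1-2\kappa\phi,
\end{equation}
and
\begin{equation}\label{2.2}
dV=\phi^{-n}dx,\qquad\Delta_{\HH}=\phi^2\Delta-(n-2)\phi X.
\end{equation}

\subsection{Fourier transform parallel to the boundary}
Write $x=(t,y)$ with $t=x_1$ and $y\in\R^{n-1}$. A hat denotes the unitary Fourier transform in $y$ alone:
\[
\widehat u(t,\xi)=(2\pi)^{-\frac{n-1}{2}}\int_{\R^{n-1}}u(t,y)e^{-iy\cdot\xi}dy.
\]
If $u\in C_0^\infty(\R^n_+)$, then $\widehat u(\cdot,\xi)\in C_0^\infty(0,\infty)$ for every $\xi$. We use the Sobolev inequality on $\R^{n-1}$ in the following form (\cite{s}, Chapter V, Theorem 1): if $2<p<\infty$ and $s=(n-1)(\frac12-\frac1p)$, then
\begin{equation}\label{2.3}
\left(\int_{\R^{n-1}}|g|^pdy\right)^{\frac2p}\lesssim\int_{\R^{n-1}}|\xi|^{2s}|\widehat g(\xi)|^2d\xi,\quad g\in C_0^\infty(\R^{n-1}).
\end{equation}

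\section{Estimates on the half line}

\begin{lemma}\label{le1}
Let $k\geq1$, let $f\in C_0^\infty(0,\infty)$ be complex-valued, and put $w=t^{\frac12-k}f$. Then
\[
h_k(f)\geq\frac14\int_0^\infty t|w'|^2dt .
\]
\end{lemma}

\begin{proof}
For $g\in C_0^\infty(0,\infty)$ and $j\geq1$,
\[
t\big|(t^{\frac12-j}g)'\big|^2=t^{2-2j}|g'|^2-(j-\tfrac12)t^{1-2j}(|g|^2)'+(j-\tfrac12)^2t^{-2j}|g|^2 .
\]
Integrating the middle term by parts, we get
\begin{equation}\label{3.1}
\int_0^\infty\frac{|g'|^2}{t^{2j-2}}dt=(j-\tfrac12)^2\int_0^\infty\frac{|g|^2}{t^{2j}}dt+\int_0^\infty t\big|(t^{\frac12-j}g)'\big|^2dt .
\end{equation}
Apply \eqref{3.1} to $g=f^{(k-j)}$ for $j=1,\dots,k$ in turn, keeping the last integral only when $j=k$. This gives
\[
\int_0^\infty|f^{(k)}|^2dt\geq a_{k-1}\int_0^\infty\frac{|f'|^2}{t^{2k-2}}dt=a_k\int_0^\infty\frac{|f|^2}{t^{2k}}dt+a_{k-1}\int_0^\infty t|w'|^2dt,
\]
and $a_{k-1}\geq\frac14$ for every $k\geq1$.
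\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th2}}]
It suffices to take $\mu=1$: the general case follows on applying this one to $f(t/\mu)$ and multiplying by $\mu^{2k-1}$. Since $h_k(f)\geq0$, we may normalize $f\neq0$ by
\[
h_k(f)+\int_0^\infty(|f'|^2+|f|^2)dt=1 .
\]
For $t\geq1$ we then have
\begin{equation}\label{3.2}
|f(t)|^2\leq2\int_1^\infty|f||f'|dr\leq\int_1^\infty(|f'|^2+|f|^2)dr\leq1 .
\end{equation}
In particular, $w=t^{\frac12-k}f$ satisfies $|w(1)|\leq1$. For $0<t<1$, the Cauchy-Schwarz inequality and Lemma \ref{le1} give
\begin{equation}\label{3.3}
|w(t)|\leq|w(1)|+\left(\int_t^1r|w'|^2dr\right)^{\frac12}\left(\int_t^1\frac{dr}{r}\right)^{\frac12}\leq1+2\sqrt{|\log t|}.
\end{equation}
On $(0,1)$ we use \eqref{3.3} and the identity $t^\gamma|f|^p=t^{ps-1}|w|^p$. On $[1,\infty)$ we have $t^\gamma|f|^p\leq|f|^2$ by \eqref{3.2}, because $\gamma\leq0$ and $p\geq2$. Hence
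\[
\int_0^\infty t^\gamma|f|^pdt\leq\int_0^1t^{ps-1}\left(1+2\sqrt{|\log t|}\right)^pdt+1 .
\]
The right side is independent of $f$, and it is finite because $s>0$.
\end{proof}

\section{Proof of Theorem \ref{th4} on the half space}

Let $u\in C_0^\infty(\R^n_+)$ and denote the left side of \eqref{1.6} by $I(u)$. By the Plancherel formula in $y$ and the binomial expansion of $(|\xi|^2-\partial_t^2)^k$,
\[
\int_{\R^n_+}|\nabla^ku|^2dx=\sum_{j=0}^k\binom kj\int_{\R^{n-1}}\int_0^\infty|\xi|^{2k-2j}|\partial_t^j\widehat u|^2dt\,d\xi .
\]
We keep only the terms $j=0,1,k$, which are distinct since $k\geq2$, and subtract the Hardy term from the last of them:
\begin{equation}\label{4.1}
I(u)\geq\int_{\R^{n-1}}\left[h_k\big(\widehat u(\cdot,\xi)\big)+\int_0^\infty\left(|\xi|^{2k-2}|\partial_t\widehat u|^2+|\xi|^{2k}|\widehat u|^2\right)dt\right]d\xi .
\end{equation}
For $\gamma=\frac{(n-2k)p}{2}-n$, the exponent in Theorem \ref{th2} is
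\[
s=k-\frac12+\frac{\gamma+1}{p}=(n-1)\left(\frac12-\frac1p\right),
\]
the same as in \eqref{2.3}. The assumptions $p>2$ and $p\leq\frac{2n}{n-2k}$ say precisely that $s>0$ and $\gamma\leq0$. We now apply, in this order, inequality \eqref{2.3} for each fixed $t$, Minkowski's integral inequality in $L^{p/2}(t^\gamma dt)$, and Theorem \ref{th2} with $\mu=|\xi|$ followed by \eqref{4.1}:
\begin{align*}
\left(\int_{\R^n_+}x_1^\gamma|u|^pdx\right)^{\frac2p}
&\lesssim\left(\int_0^\infty\left(\int_{\R^{n-1}}|\xi|^{2s}|\widehat u(t,\xi)|^2d\xi\right)^{\frac p2}t^\gamma dt\right)^{\frac2p}\\
&\leq\int_{\R^{n-1}}|\xi|^{2s}\left(\int_0^\infty|\widehat u(t,\xi)|^p\,t^\gamma dt\right)^{\frac2p}d\xi\\
&\lesssim I(u).
\end{align*}
This is \eqref{1.6}.\qed

\section{Proofs of Theorem \ref{th1} and Theorem \ref{th3}}

The remaining statements are reformulations of \eqref{1.6}, by the conformal covariance of $P_k$. That property is well known; see \cite{liu}, Theorem 2.3, for the ball and \cite{ly}, Lemma 5.1, for the half space. For completeness we prove it by an induction like the one in \cite{ly}, arranged to cover both models.

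\begin{lemma}\label{le2}
In either model, $P_kv=\phi^{\frac n2+k}(-\Delta)^k(\phi^{k-\frac n2}v)$ for all $k\geq1$ and all smooth $v$.
\end{lemma}

\begin{proof}
We regard powers of $\phi$ as multiplication operators. For real $m$ set
\[
T_m=\phi\Delta+2mX-\kappa m(n+2m-2).
\]
The product rule and \eqref{2.1} give
\begin{equation}\label{5.1}
\Delta\circ\phi^m=\phi^{m-1}T_m+m(m-1)\phi^{m-2}.
\end{equation}
In particular $\Delta\circ\phi=T_1$. Since $\Delta X=(X-2\kappa)\Delta$, we also have
\[
\Delta T_m=\big[T_1+2m(X-2\kappa)-\kappa m(n+2m-2)\big]\Delta=T_{m+1}\Delta,
\]
and so, by induction,
\begin{equation}\label{5.2}
\Delta^m\circ\phi=T_m\Delta^{m-1},\quad m=1,2,\dots.
\end{equation}
Let $A_m=\phi^{\frac n2+m}\Delta^m\circ\phi^{m-\frac n2}$. Taking $m=1-\frac n2$ in \eqref{5.1} and using \eqref{2.2}, we find $A_1=\Delta_{\HH}+\frac{n(n-2)}{4}=-P_1$. For integers $m\geq2$, \eqref{5.1} and then \eqref{5.2} yield
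\[
\big(A_1-m(m-1)\big)A_{m-1}=\phi^{\frac n2+m}T_m\Delta^{m-1}\circ\phi^{m-1-\frac n2}=A_m .
\]
Comparing with \eqref{1.2}, we conclude that $(-1)^kA_k=P_k$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th3} and of \eqref{1.7}}]
In either model, let $v$ be a test function and put $u=\phi^{k-\frac n2}v$. By Lemma \ref{le2} and \eqref{2.2},
\begin{equation}\label{5.3}
\int(P_kv)v\,dV-a_k\int v^2dV=\int|\nabla^ku|^2dx-a_k\int\frac{u^2}{\phi^{2k}}dx,
\end{equation}
and $\int|v|^pdV=\int\phi^\gamma|u|^pdx$. In the half space model these identities turn \eqref{1.6} into \eqref{1.5}, which is invariant under isometries and hence independent of the model. In the ball model they turn \eqref{1.5} into \eqref{1.7}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th1}}]
Write $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(dV)$. Identity \eqref{5.3} on the half space and Lemma \ref{le1}, both with $k=1$, show that $\langle Lv,v\rangle\geq0$ for all test functions $v$. Since $L$ is symmetric on test functions,
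\[
\langle L^{2i}v,v\rangle=\langle L^iv,L^iv\rangle\geq0,\qquad\langle L^{2i+1}v,v\rangle=\langle L(L^iv),L^iv\rangle\geq0 .
\]
Substituting $P_1+i(i-1)=L+(i-\frac12)^2$ in \eqref{1.2} and expanding, we obtain
\[
Q_k=\sum_{j=1}^kb_jL^j,\qquad P_k-a_k=\sum_{j=1}^kc_jL^j,
\]
where all $b_j$ and $c_j$ are positive and depend only on $k$. Therefore
\[
\langle Q_kv,v\rangle\geq\Big(\min_{1\leq j\leq k}\frac{b_j}{c_j}\Big)\langle(P_k-a_k)v,v\rangle,
\]
and \eqref{1.3} follows from \eqref{1.5}.
\end{proof}

\section{An alternative proof of Maz'ya's inequality in case $k=1$}

Inequality \eqref{1.1} has not been used above, and it can be proved in the same way. When $k=1$, the integral of $|\partial_t\widehat u|^2$ in \eqref{4.1} is no longer available, so we need \eqref{1.4} without the term $\mu^{2k-2}|f'|^2$. That term was used only in \eqref{3.2}. Normalize $f$ by $h_1(f)+\int_0^\infty|f|^2dt=1$. Since $f'=t^{\frac12}w'+\frac{f}{2t}$, Lemma \ref{le1} gives, for $t\geq1$,
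\[
|f(t)|^2\leq\int_1^\infty(|f'|^2+|f|^2)dr\leq2h_1(f)+\frac32\int_1^\infty|f|^2dr\leq2 .
\]
With this bound in place of \eqref{3.2}, only the constants change in the rest of Sections 3 and 4, and we obtain \eqref{1.1}.

\begin{remark}
The restrictions on $k$ and $p$ entered only through $s>0$ and $\gamma\leq0$. The proof therefore gives \eqref{1.3}, \eqref{1.5}, \eqref{1.6} and \eqref{1.7} for all integers $n\geq2$, $k\geq1$ and all $2<p<\infty$ with $(n-2k)p\leq2n$. In particular, every finite $p>2$ is allowed when $k\geq\frac n2$.
\end{remark}

\end{document}
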